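\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{{\textstyle\bigwedge^2}\Lambda}

\begin{document}

\title{Fixed point data of arbitrary finite groups\\ acting on 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a closed oriented 3--manifold, preserving
orientation, and count the orbits with non-cyclic stabilizer according to
their local type. Frenkel found the relations between these numbers for the
subgroups of $SO(3)$. In Section~\ref{arb}, we find them for every finite
group, and also for manifolds with prescribed boundary. They consist of parity
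conditions indexed by the real conjugacy classes of $G$, and sign conditions
indexed by the characters of its Bogomolov multiplier. In
Sections~\ref{par} and~\ref{ex}, we show that the parity conditions suffice if
$64$ does not divide $|G|$, and that they do not suffice for a group of order
$64$. This example also corrects a published criterion for a free action on a
surface to bound. In Section~\ref{nil}, we construct free actions on
3--manifolds that bound no action on a 4--manifold. This answers a question
of Frenkel, and shows that geometric equivariant unitary cobordism can be
non-zero in odd degree.
\end{abstract}

\section{Preliminaries}\label{prel}

Throughout, $G$ is a finite group. Manifolds are compact, smooth and oriented.
A ``$G$--manifold'' carries a smooth orientation-preserving action that is
fully effective: only the identity acts trivially on a component. A
``$G$--surface'' is a closed two-dimensional $G$--manifold, possibly
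disconnected or empty. We write $Z_m$ for the cyclic group of order $m$ and
$D_m$ for the dihedral group of order $2m$.

We use the notation of Frenkel \cite{F}. A \emph{type} is a $G$--conjugacy
class of pairs $(H,\rho)$, where $H\le G$ is non-cyclic and $\rho$ is an
equivalence class of faithful representations $H\to SO(3)$. In a
three-dimensional $G$--manifold, the points with non-cyclic stabilizer are
interior and finite in number, and the tangent representation assigns a type
to each. Let $n^H_\rho$ be the number of orbits of type $(H,\rho)$. The
function $n$ is the \emph{fixed point data} of the action. It belongs to the
group $\A=\A(G)$ of integer-valued functions on the set of types. The fixed
point data of closed manifolds form a set $\F_+$, which generates a subgroup
$\F=\F(G)$ of $\A$.

It is proved in \cite{F} that $\F\ge2\A$, that $\F_+$ consists of the
non-negative elements of $\F$, and that each of these occurs on a connected
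manifold. The main theorems of \cite{F} determine $\F(G)$ for $G=D_m$, $A_4$,
$S_4$ and $A_5$. To treat all groups, we need an invariant of $G$--surfaces.

A class in $H_2(G)=H_2(G;\Z)$ is \emph{toral} if it is represented by a map of
a torus to $BG$. The quotient $B(G)$ of $H_2(G)$ by the subgroup generated by
the toral classes is the (homological) Bogomolov multiplier \cite{Bo,Mo}.
Central extensions $1\to\C^*\to E\to G\to1$ correspond to characters of
$H_2(G)$, and the value of the character on a torus is the commutator of lifts
of its two monodromies. So the characters of $B(G)$ correspond to the
extensions in which commuting elements of $G$ have commuting lifts. We call
these extensions \emph{admissible}. A set-theoretic section
$\sigma\colon G\to E$ is \emph{admissible} if
\[
\sigma(1)=1,\qquad \sigma(g^{-1})=\sigma(g)^{-1},\qquad
\sigma(ghg^{-1})=\sigma(g)\sigma(h)\sigma(g)^{-1}.
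\]

Let $U=U(G)$ be the group with generators $\hat g$ $(g\in G)$ and relations
\[
\hat1=1,\qquad \widehat{g^{-1}}=\hat g^{-1},\qquad
\widehat{ghg^{-1}}=\hat g\hat h\hat g^{-1}.
\]
The kernel $K$ of the map $U\to G$, $\hat g\mapsto g$, commutes with every
generator, so it is central. Let $L$ be the abelianization of $U$, written
additively, and let $[g]\in L$ be the image of $\hat g$. A conjugacy class is
\emph{real} if it is closed under inversion. The presentation shows that $L$
is the direct sum of one $Z_2$ for each non-trivial real class and one $\Z$
for each pair of mutually inverse non-real classes.

The group $U$ and the invariant $\theta$ below are variants of constructions
from the theory of branched covers, due to Ellenberg, Venkatesh and Westerland
(see \cite{W}), Catanese, L\"onne and Perroni \cite{CLP}, and Samperton
\cite{Sa1}. We have added the relation $\widehat{g^{-1}}=\hat g^{-1}$, which
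lets two branch points cancel.

\begin{lemma}\label{ext}
{\rm(i)} Every admissible extension has an admissible section.

{\rm(ii)} There is an exact sequence $0\to B(G)\to K\to L$. For an admissible
section $\sigma$ of $E$, the homomorphism $U\to E$, $\hat g\mapsto\sigma(g)$,
restricts on $B(G)$ to the character corresponding to $E$.
\end{lemma}

\begin{proof}
(i) By admissibility, each conjugacy class of $E$ maps bijectively onto a
class of $G$. We must choose one class of $E$ over each class of $G$,
compatibly with inversion. Over the identity, take the identity. Over a pair
of mutually inverse non-real classes, choose one arbitrarily and invert it.
If $g\neq1$ is real and $e$ is a lift of $g$, then $e^{-1}$ is conjugate to
$\lambda e$ for some $\lambda\in\C^*$. If $\mu^2=\lambda$, then the class of
$\mu e$ is real, and we take that class.

(ii) The central extension $U\to G$ gives an exact sequence $H_2(G)\to K\to L$,
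whose first map is evaluation of the extension class. This map kills the toral
classes, since $\hat g$ and $\hat h$ commute whenever $g$ and $h$ do. So it
induces a map $B(G)\to K$. The homomorphism $U\to E$ is a morphism of central
extensions of $G$. By naturality, the composite $B(G)\to K\to\C^*$ is the
character corresponding to $E$. By (i), every character of $B(G)$ arises in
this way, so $B(G)\to K$ is injective.
\end{proof}

From now on we regard $B(G)$ as a subgroup of $K$.

A principal $G$--bundle over a circle, with monodromy $g$, has a preferred
lift to a $U$--bundle, namely the one with monodromy $\hat g$. By the
relations of $U$, this does not depend on the base point, on the point chosen
in its fibre, or on the direction of the circle. Let $F$ be a compact oriented
surface carrying a principal $G$--bundle. The obstruction to extending the
preferred lifts from $\partial F$ to $F$ lies in $H^2(F,\partial F;K)$. Its
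value on the fundamental class is denoted by $\theta(F)\in K$.

\begin{lemma}\label{theta}
{\rm(i)} The invariant $\theta$ is multiplicative under disjoint union, is
inverted by reversing the orientation, and is unchanged by cutting along
disjoint interior circles.

{\rm(ii)} Let $F$ be connected, and let standard generators of $\pi_1(F)$ have
monodromies $x_i,y_i,g_j$, where the $g_j$ belong to the boundary circles and
$\prod[x_i,y_i]\prod g_j=1$. Then
$\theta(F)=\prod[\hat x_i,\hat y_i]\prod\hat g_j$. In particular, $\theta=1$
for annuli and tori.

{\rm(iii)} If $F$ is closed, then $\theta(F)$ is the class of $F\to BG$ in
$B(G)$.
\end{lemma}

\begin{proof}
To compute the obstruction, take a cell decomposition of $F$ and extend the
preferred lifts over the 1--skeleton in any way. The monodromies around the
positively oriented 2--cells lie in $K$, and their product is $\theta(F)$.
For (i), include the cutting circles in the 1--skeleton and use the preferred
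lifts on them. For (ii), use a decomposition with a single 2--cell. In (iii),
the obstruction is the pullback of the extension class of $U\to G$.
\end{proof}

For a $G$--surface $S$, put $\theta(S)=\theta(F)$, where $F$ is obtained from
$S/G$ by removing open discs around the branch points.

For a type $(H,\rho)$, let $B^3_\rho$ and $S^2_\rho$ be the unit ball and
sphere of $\rho$. The quotient $S^2_\rho/H$ is a sphere with three branch
points. Their monodromies $a,b,c\in H$ satisfy $abc=1$, and we call $(a,b,c)$
a \emph{triple} of the type. Define
\[
\kappa(H,\rho)=\theta(G\times_HS^2_\rho)=\hat a\hat b\hat c\in K,
\qquad
\kappa(n)=\prod_{(H,\rho)}\kappa(H,\rho)^{n^H_\rho}\quad(n\in\A).
\]
The antipodal map is equivariant and reverses orientation, so
$\kappa(H,\rho)^2=1$. The triples of the dihedral types are, in a suitable
order, the triples $(s,t,ts)$ with $s$ and $t$ distinct involutions. Every
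such pair $s,t$ occurs, because an isomorphism from the standard dihedral
rotation group onto $\langle s,t\rangle$ can be prescribed on its two
generating involutions.

\section{Arbitrary groups}\label{arb}

\begin{theorem}\label{main}
Let $S$ be a $G$--surface, and let $n\in\A(G)$ be non-negative. Then $S$ is
the boundary of a $G$--manifold with fixed point data $n$ if and only if
$\theta(S)=\kappa(n)$. In particular, $\F(G)$ is the kernel of
$\kappa\colon\A(G)\to K$.
\end{theorem}

For free $S$ and $n=0$, this is due to Samperton \cite{Sa2}. That paper also
announces a homological characterization of the surface actions that do not
extend, which we have not seen. The graph used below is the one in Moussong's
proof of \cite[Theorem~2.5]{F}.

\begin{proof}
Suppose that $S=\partial M$ and that $M$ has fixed point data $n$. The
non-free orbits form a graph in $M/G$, possibly with circle components. Its
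trivalent vertices are the orbits with non-cyclic stabilizer, and its
univalent vertices are the branch points of $S/G$. Removing an open regular
neighborhood of the graph leaves an oriented 3--manifold $Y$ with a principal
$G$--bundle. Since $\partial Y$ is nullhomologous in $Y$, we have
$\theta(\partial Y)=1$.

Cut $\partial Y$ into the following pieces: the surface $S/G$ with discs
removed, a pair of pants for each trivalent vertex, an annulus for each edge,
and a torus for each circle. The first piece contributes $\theta(S)$. A vertex
of type $(H,\rho)$ contributes $\kappa(H,\rho)^{-1}$. The other pieces
contribute $1$. By Lemma~\ref{theta}, $\theta(S)=\kappa(n)$.

For the converse, let $N$ be the disjoint union of $n^H_\rho$ copies of
$G\times_HB^3_\rho$ for every type, and put $T=S\sqcup-\partial N$. Then
$\theta(T)=1$. It suffices to show that $T$ bounds a $G$--manifold with cyclic
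stabilizers, since gluing in $N$ then gives the manifold required.

If $x\in T$ has stabilizer of order $m>1$, let $g_x$ be the generator that
rotates the tangent plane through $2\pi/m$. Its conjugacy class is the
monodromy of the corresponding branch point. By Lemma~\ref{theta}(ii), the
image of $\theta(T)$ in $L$ is $\sum[g_x]$, with one term for each branch
point. This sum vanishes, so the branch points can be arranged in pairs with
mutually inverse monodromy classes. Over each pair, choose points $x$ and $y$
with $g_y=g_x^{-1}$. Attach the handles
\[
G\times_{\langle g_x\rangle}(B^2\times[0,1])
\]
to $T\times[0,1]$ along small discs around the orbits of $x$ and $y$ in
$T\times\{1\}$. The equality $g_y=g_x^{-1}$ allows us to do this equivariantly
and compatibly with the orientations. We get a cobordism with cyclic
stabilizers from $T$ to a free $G$--surface $T'$. By the first part of the
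proof, $\theta(T')=1$.

By Lemmas~\ref{ext}(ii) and~\ref{theta}(iii), the class of $T'/G$ in
$H_2(G)=\Omega_2^{SO}(BG)$ is a sum of toral classes. Hence $T'$ is freely
cobordant to a union of $G$--covers of tori. Such a cover has the form
$G\times_A(S^1\times S^1)$, where the subgroup $A\le G$ is embedded in
$S^1\times S^1$ and acts by translations. It bounds
$G\times_A(B^2\times S^1)$, whose stabilizers are cyclic.

Finally, taking $S$ empty shows that $\F_+$ is the set of non-negative
elements of $\ker\kappa$. These generate $\ker\kappa$, because
$\ker\kappa\ge2\A$.
\end{proof}

We now write the condition $\kappa(n)=1$ as a list of equations. Choose a
triple $(a,b,c)$ for each type. For a conjugacy class $\mathcal C$ of $G$, let
$m_{\mathcal C}(H,\rho)$ be the number of entries of the triple that lie in
$\mathcal C$.

\begin{theorem}\label{eq}
A function $n\in\A(G)$ belongs to $\F(G)$ if and only if it satisfies both of
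the following conditions.

{\rm(i)} For every non-trivial real conjugacy class $\mathcal C$, the sum
$\sum_{(H,\rho)}m_{\mathcal C}(H,\rho)\,n^H_\rho$ is even.

{\rm(ii)} For every admissible extension and every admissible section
$\sigma$ of it,
\[
\prod_{(H,\rho)}\bigl(\sigma(a)\sigma(b)\sigma(c)\bigr)^{n^H_\rho}=1.
\]

Each factor in {\rm(ii)} is $\pm1$. If {\rm(i)} holds, it suffices to test
{\rm(ii)} on a generating set of the characters of $B(G)$, with one admissible
section for each.
\end{theorem}

\begin{proof}
Since $\kappa(n)^2=1$, the image of $\kappa(n)$ in $L$ has zero component in
every summand $\Z$. Its components in the summands $Z_2$ are the sums in (i).
So (i) holds if and only if $\kappa(n)\in B(G)$. The factors in (ii) are the
images of the $\kappa(H,\rho)^{n^H_\rho}$ under $U\to E$, so they are $\pm1$.
When (i) holds, Lemma~\ref{ext}(ii) identifies their product with the value at
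$\kappa(n)$ of the character corresponding to $E$. Now apply
Theorem~\ref{main}.
\end{proof}

To count the independent equations, put
\[
J=\kappa(\A)\cong\A/\F,\qquad B_1(G)=J\cap B(G).
\]
Both groups are vector spaces over $\mathbb F_2$.

\begin{lemma}\label{dih}
The group $J$ is generated by the elements $\hat s\,\hat t\,\widehat{ts}$,
where $s$ and $t$ are distinct involutions of $G$.
\end{lemma}

\begin{proof}
Let $(H,\rho)$ be a type that is not dihedral. As in \cite[Section~4]{F},
extend $\rho$ to $\mathbb RP^3=\mathbb R^3\cup\mathbb RP^2$. The origin has
type $(H,\rho)$, and the other points of $\mathbb R^3$ have cyclic
stabilizers. The stabilizer of a point at infinity preserves a line, so it is
cyclic or dihedral. Theorem~\ref{main}, applied to $G\times_H\mathbb RP^3$,
expresses $\kappa(H,\rho)$ as a product of the values of $\kappa$ at dihedral
types.
\end{proof}

Let $X=\{st: s,t\in G,\ s^2=t^2=1\}$, and let $r(G)$ be the number of
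non-trivial conjugacy classes in $X$. Let $d(G)$ be the dimension of the space
of conjugation-invariant functions $f\colon X\to\mathbb F_2$ such that
$f(st)=f(s)+f(t)$ whenever $s^2=t^2=1$.

\begin{corollary}\label{dim}
$\dim_{\mathbb F_2}\A(G)/\F(G)=r(G)-d(G)+\dim_{\mathbb F_2}B_1(G)$.
\end{corollary}

\begin{proof}
The classes in $X$ are real, and span a subspace of $L$ of dimension $r(G)$.
By Lemma~\ref{dih}, the image of $J$ in $L$ is spanned by the vectors
$[s]+[t]+[st]$ in this subspace. Their annihilator has dimension $d(G)$. The
kernel of $J\to L$ is $B_1(G)$.
\end{proof}

\begin{corollary}\label{surf}
The invariant $\theta$ identifies the cobordism group of $G$--surfaces with
$K/J$. A free $G$--surface bounds a $G$--manifold if and only if its class in
$B(G)$ lies in $B_1(G)$.
\end{corollary}

\begin{proof}
Every element of $K$ can be written as $\hat g_1\cdots\hat g_k$ with
$g_1\cdots g_k=1$, and is therefore the invariant of a branched cover of the
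sphere. Every element of $J$ is $\kappa(n)$ for some non-negative $n$. Both
claims now follow from Theorem~\ref{main} and Lemma~\ref{theta}(iii).
\end{proof}

\section{Groups for which parity suffices}\label{par}

In this section, we give classes of groups for which condition (ii) of
Theorem~\ref{eq} is redundant.

\begin{theorem}\label{parity}
Suppose that $|G|$ is not divisible by $64$, or that $G$ is Abelian, symmetric
or simple. Then $B_1(G)=0$, and $\F(G)$ consists of the functions satisfying
condition {\rm(i)} of Theorem~\ref{eq}.
\end{theorem}

\begin{proof}
Condition (i) means that $\kappa(n)\in B_1(G)$. Since $B_1(G)$ is a 2--group,
it suffices to show that $B(G)$ has odd order. For Abelian $G$, the group
$H_2(G)=\bigwedge^2G$ is generated by toral classes. For simple groups,
$B(G)=0$ by Kunyavski\u\i\ \cite{Ku}. The same holds for symmetric groups; see
\cite{SS} for both facts.

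Let $P$ be a Sylow 2--subgroup of $G$. The group $H_2(P)$ maps onto the
2--primary part of $H_2(G)$, taking toral classes to toral classes. So $B(P)$
maps onto the 2--primary part of $B(G)$. If $|P|\le32$, then $B(P)=0$. Indeed,
the field of invariants of the regular complex representation of $P$ is
rational \cite{CK,CHKP}, and $B(P)$ is dual to the unramified Brauer group of
that field \cite{Bo,Mo}.
\end{proof}

For example, let $G=S_4$, and let $D_2^*$ denote its normal Kleinian subgroup
and $D_2$ a non-normal one. The transpositions and the 4--cycles both give the
sum $n^{S_4}+n^{D_4}$. The 3--cycles give $n^{S_4}+n^{D_3}$. The double
transpositions give $n^{A_4}+n^{D_4}+n^{D_2}+n^{D_2^*}$. We recover
\cite[Theorem~4.3]{F}.

\begin{corollary}
{\rm(i)} If $G$ is Abelian of 2--rank $k$, then
$\dim_{\mathbb F_2}\A(G)/\F(G)=2^k-k-1$.

{\rm(ii)} For $m\ge2$, we have $\dim_{\mathbb F_2}\A(S_m)/\F(S_m)=p(m)-2$,
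where $p(m)$ is the number of partitions of $m$.

{\rm(iii)} If $G=SL_2(2^k)$ with $k\ge2$, then
$\dim_{\mathbb F_2}\A(G)/\F(G)=2^k$.
\end{corollary}

\begin{proof}
We use Corollary~\ref{dim} and Theorem~\ref{parity}.

(i) Here $X\cong Z_2^k$, and the functions $f$ are the linear forms on $X$.

(ii) Here $X=S_m$, so $r=p(m)-1$. An involution is a product of disjoint
transpositions, so $f$ is determined by its value on a transposition. The
parity of a permutation is a non-zero example, so $d=1$.

(iii) The group is simple and has $2^k+1$ conjugacy classes. Every element
lies in a dihedral subgroup, so $r=2^k$. All involutions are conjugate and
there is a Kleinian subgroup, so every $f$ vanishes on involutions. Thus
$d=0$.
\end{proof}

\section{A group of order 64}\label{ex}

In this section, we show that the number $64$ in Theorem~\ref{parity} cannot
be replaced by a larger power of two. Write
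$D_4=\langle s,t\mid s^2,t^2,(st)^4\rangle$, put $c=ts$, and let
\[
G=\langle u\rangle\rtimes D_4,\qquad u^8=1,\quad sus=u^{-1},\quad tut=u^3.
\]
The element $u^4$ is central. The subgroups $H=\langle s,t\rangle$ and
$H'=\langle s,u^4t\rangle$ are dihedral of order $8$, so each has a unique
faithful representation in $SO(3)$. We omit it from the notation.

\begin{theorem}\label{64}
The subgroups $H$ and $H'$ are not conjugate. The function $n$ with
$n^H=n^{H'}=1$ and all other values zero satisfies condition {\rm(i)} of
Theorem~\ref{eq}, but does not belong to $\F(G)$.
\end{theorem}

\begin{proof}
Define a central extension of $G$ by a group $\langle\varepsilon\rangle$ of
order two:
\[
\tilde G=(\langle u\rangle\times\langle\varepsilon\rangle)\rtimes D_4,
\qquad sus=u^{-1},\quad tut=u^3\varepsilon .
\]
The two automorphisms are commuting involutions. So they do define an action
of $D_4$, and $c^2$ is central in $\tilde G$.

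We first show that elements $x,y\in\tilde G$ commute if their images in $G$
do. Their images in $D_4$ commute, and so generate a subgroup of order at most
two in $D_4/\langle c^2\rangle$. Interchanging $x$ and $y$, or replacing $y$
by $xy$, we may assume that $y$ is $u^j$ times a central element. If $x$
centralizes $u$, we are done. Otherwise, $x$ acts on the subgroup
$\langle u\rangle$ of $G$ with exponent $-1$, $3$ or $5$, which forces $j$ to
be even. The formulas for the action on even powers of $u$ are the same in
$\tilde G$ as in $G$, so $x$ and $y$ commute. Consequently,
$E=(\tilde G\times\C^*)/\langle(\varepsilon,-1)\rangle$ is an admissible
extension of $G$.

In $\tilde G$ we have $cuc^{-1}=u^5\varepsilon$, and therefore
\begin{equation}\label{conj}
u^2tu^{-2}=u^4t,\qquad ucu^{-1}=u^4\varepsilon c .
\end{equation}
The triples of $H$ and $H'$ are $(s,t,c)$ and $(s,u^4t,u^4c)$. By
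\eqref{conj}, their corresponding entries are conjugate in $G$. Hence
$\kappa(H)$ and $\kappa(H')$ have the same image in $L$.

Let $\sigma$ be an admissible section of $E$. Write $\sigma(s)=\lambda_1s$,
$\sigma(t)=\lambda_2t$ and $\sigma(c)=\lambda_3c$ with $\lambda_i\in\C^*$. By
\eqref{conj} and admissibility, $\sigma(u^4t)=\lambda_2u^4t$ and
$\sigma(u^4c)=-\lambda_3u^4c$. Thus
\[
\sigma(s)\sigma(t)\sigma(c)=\lambda_1\lambda_2\lambda_3,\qquad
\sigma(s)\sigma(u^4t)\sigma(u^4c)=-\lambda_1\lambda_2\lambda_3 .
\]
So $\kappa(H)\neq\kappa(H')$, and in particular the subgroups are not
conjugate. The element $\kappa(n)=\kappa(H)\kappa(H')$ is non-trivial, and its
image in $L$ is zero.
\end{proof}

\begin{corollary}\label{genus}
{\rm(i)} For the direct powers of $G$, we have
$\dim_{\mathbb F_2}B_1(G^k)\ge k$.

{\rm(ii)} There is a free action of $G$ on the surface of genus $65$ whose
class in $B(G)$ is non-zero, and which extends to a handlebody. It extends to
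no 3--manifold with only cyclic stabilizers.
\end{corollary}

\begin{proof}
(i) Each of the $k$ inclusions $G\to G^k$ carries $\kappa(H)\kappa(H')$ into
$B_1(G^k)$. The projections show that the $k$ images are independent.

(ii) The double of a pair of pants has genus two and fundamental group
\[
\langle\beta,\gamma,x,y\mid\beta\gamma=x\beta x^{-1}\,y\gamma y^{-1}\rangle .
\]
The two halves carry the subgroups $\langle\beta,\gamma\rangle$ and
$\langle x\beta x^{-1},y\gamma y^{-1}\rangle$. By \eqref{conj}, sending
$\beta,\gamma,x,y$ to $t,c,u^2,u$ defines a homomorphism onto $G$. The
associated cover $S$ is connected of genus $65$. The two halves have the
monodromy triples of $H$ and $H'$, so $\theta(S)=\kappa(H)\kappa(H')\neq1$.

Attach 2--handles equivariantly to $S\times[0,1]$ along the lifts of the three
doubling curves. The new boundary is a union of linear spheres
$G\times_HS^2$ and $G\times_{H'}S^2$. Filling these with balls gives a
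handlebody bounded by $S$. The last claim is the case $n=0$ of
Theorem~\ref{main}.
\end{proof}

\begin{remark}
Samperton \cite{Sa2} asked whether an action on a surface can extend to a
3--manifold only with non-cyclic stabilizers. Corollary~\ref{genus}(ii) shows
that this happens even for a free action. It is stated in \cite{ASSU}, for
every finite group, that a free action on an oriented surface bounds
equivariantly only if its class in $B(G)$ is zero. The corollary contradicts
this statement in the oriented category. By Corollary~\ref{surf}, the correct
obstruction group is $B(G)/B_1(G)$. Our example does not affect the unitary
version of the statement.
\end{remark}

\section{Nilpotent groups}\label{nil}

Let $\Omega_3(G)$ be the cobordism group of closed 3--manifolds with free
$G$--actions, and $\hat\Omega_3(G)$ that of all closed three-dimensional
$G$--manifolds. By \cite[Proposition~2.4]{F}, there is an exact sequence
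\[
\Omega_3(G)\to\hat\Omega_3(G)\to\F(G)/2\A(G)\to0 ,
\]
whose third term we have now determined. Frenkel asked whether the first map
is always zero. The existence of non-bounding three-dimensional actions that
are invisible to the fixed point homomorphism is also left open in
\cite{ASSU}. In this section, we settle both questions.

\begin{theorem}\label{free}
For every prime power $q=p^k>1$, there are a finite $p$--group $G$ of
nilpotency class two and a closed connected 3--manifold $M$ with a free
$G$--action that have the following property. If the disjoint union of $j$
copies of $M$ bounds a compact oriented 4--manifold with a smooth
orientation-preserving $G$--action, then $q$ divides $2j$.
\end{theorem}

We first give a necessary condition for a free action to bound.

\begin{lemma}\label{crit}
Let $\pi\colon G\to V$ be an epimorphism onto an Abelian group, and suppose
that the following hold.

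{\rm(a)} Every non-cyclic subgroup of $G$ that embeds in $SO(3)$ lies in
$\ker\pi$.

{\rm(b)} Every subgroup of $G$ that embeds in $SO(4)$ has cyclic image in $V$.

{\rm(c)} If $\pi(g)\neq0$, then $\{h\in G:hgh^{-1}=g^{\pm1}\}$ has cyclic
image in $V$.

If a closed 3--manifold $M$ with a free $G$--action bounds equivariantly, then
the image of $[M/G]$ in $H_3(V)$ lies in the sum of the images of the groups
$H_3(C)$, where $C$ runs over the cyclic subgroups of $V$.
\end{lemma}

\begin{proof}
Let $M=\partial W$. After discarding the closed components of $W$, the action
is fully effective. Choose an invariant metric. Every stabilizer embeds in
$SO(4)$. For $g\neq1$, the set $W^g$ is a disjoint union of points and closed
totally geodesic surfaces in the interior. Put
\[
\Sigma=\bigcup_{\pi(g)\neq0}W^g ,
\]
and let $F_1,\dots,F_l$ be the distinct two-dimensional components of the sets
$W^g$ in this union.

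Suppose that $F_i\subset W^g$ and $F_j\subset W^h$ meet, where $i\neq j$ and
$\pi(g)\neq0$. Their tangent planes at a common point are distinct, since the
surfaces are connected, closed and totally geodesic. If the planes shared a
line, then $g$ and $h$ would act on its orthogonal complement as rotations
about different axes. This contradicts (a). So the surfaces meet transversally,
in finitely many points.

If $h\in G$ preserves $F_i\subset W^g$, then $hgh^{-1}$ fixes $F_i$ pointwise
and rotates the normal planes through the same unsigned angle as $g$. Hence
$hgh^{-1}=g^{\pm1}$. By (c), the setwise stabilizer of $F_i$ has cyclic image
in $V$.

Triangulate $W$ equivariantly \cite{Il}, finely enough that all fixed sets are
subcomplexes and all quotients are triangulated. For a $G$--space $Y$, write
$Y'=Y/\ker\pi$. For a $V$--space, let $H^V_*$ denote the homology of its Borel
construction. The group $V$ acts freely on $W'\setminus\Sigma'$, so
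\[
H_3^V(W',\Sigma')\cong H_3(W/G,\Sigma/G).
\]
The oriented 4--simplices of $W/G$ form a chain with boundary $M/G$, because
the non-free set has codimension at least two. So the class
$[M/G]\in H_3(M/G)=H^V_3(M')$ maps to zero in the displayed group. Its image
in $H_3^V(W')$ therefore comes from $H^V_3(\Sigma')$. It remains to examine
the image of $H_3^V(\Sigma')$ in $H_3(V)$.

Let $\Sigma_0$ be the finite invariant set consisting of the isolated points
of $\Sigma$ and the intersection points of distinct $F_i$. Let
$\Phi=\bigsqcup F_i$, and let $\Phi_0\subset\Phi$ be the preimage of
$\Sigma_0$. Then $\Sigma'$ is the pushout of $\Phi'$ and $\Sigma_0'$ along
$\Phi_0'$, which gives an exact sequence
\[
H_3^V(\Phi')\oplus H_3^V(\Sigma_0')\to H_3^V(\Sigma')\to H_2^V(\Phi_0').
\]
By (b), the finite $V$--sets $\Sigma_0'$ and $\Phi_0'$ have cyclic
stabilizers. Since $H_2$ of a cyclic group is zero, the last term vanishes.
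The space $\Phi'$ maps equivariantly to the finite set
$\{F_1,\dots,F_l\}/\ker\pi$, whose stabilizers in $V$ are cyclic as well.
Thus the map from each of the two summands to $H_3(V)$ factors through a sum
of groups $H_3(C)$ with $C\le V$ cyclic.
\end{proof}

The groups below come from a space of 2--forms that contains no non-zero
decomposable form. Groups of this kind were used for Noether's problem by
Bogomolov \cite{Bo} and, in degree three, by Peyre \cite{P}. We need none of
their results in this section. We do use Sullivan's theorem \cite{Su} that
every alternating trilinear form on $\Z^d$ is the triple cup product form of a
closed connected oriented 3--manifold with first homology $\Z^d$. (One may
take zero-framed surgery on a link with vanishing linking numbers and suitable
triple linking numbers.)

\begin{proof}[Proof of Theorem~\ref{free}]
On $(\mathbb F_{p^2})^3\cong\mathbb F_p^6$, consider the alternating trilinear
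form
\[
(f,f',f'')\mapsto
\operatorname{Tr}_{\mathbb F_{p^2}/\mathbb F_p}\det(f,f',f'').
\]
For fixed $f\neq0$, the resulting bilinear form has radical
$\mathbb F_{p^2}f$, so its rank over $\mathbb F_p$ is four. Lift the trilinear
form to an alternating form $\omega$ on $\Z^6$. Choose a 3--manifold $N$ with
$\Lambda=H_1(N)\cong\Z^6$ whose cup product form on $H^1(N)=\Lambda^*$ is
$\omega$. By Poincar\'e duality, the image $I$ of $H_2(N)\to H_2(\Lambda)=\W$
consists of the forms $\omega_f=\omega(f,\cdot,\cdot)$ with $f\in\Lambda^*$.
If $f\notin p\Lambda^*$, then $\omega_f$ has rank four modulo $p$.

We claim that, for $v\in\Lambda\setminus p\Lambda$, $w\in\Lambda$ and $e\ge1$,
\begin{equation}\label{dec}
v\wedge w\in I+p^e\W\quad\Longrightarrow\quad w\in\Z v+p^e\Lambda .
\end{equation}
Suppose inductively that $w\in\Z v+p^iw'$ with $0\le i<e$ and $w'\in\Lambda$.
Then $p^iv\wedge w'\equiv\omega_f \pmod{p^e}$ for some $f$. The map
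$f\mapsto\omega_f$ is injective modulo $p$, so $f=p^if'$ for some $f'$. Hence
$v\wedge w'\equiv\omega_{f'}\pmod p$. Modulo $p$, the left side has rank at
most two and the right side has rank zero or four. So both vanish, and
$w'\in\Z v+p\Lambda$. This proves \eqref{dec}.

Put $Q=p^{2k+1}$ and $\Delta=\W/(I+Q\W)$. Using a basis of $\Lambda$, choose a
bilinear $\Delta$--valued form $\beta$ on $\Lambda/Q\Lambda$ with
$\beta(v,w)-\beta(w,v)=v\wedge w$. Let $G$ be the central extension of
$\Lambda/Q\Lambda$ by $\Delta$ with cocycle $\beta$. The commutator of
elements lying over $v$ and $w$ is the class of $v\wedge w$.

Since $H_1(N)$ is free, $H^2(N;\Delta)=\operatorname{Hom}(H_2(N),\Delta)$. The
pullback of the extension class to $N$ is the composite
$H_2(N)\to\W\to\Delta$, which is zero. So $\pi_1(N)\to\Lambda/Q\Lambda$ lifts
to a homomorphism $\pi_1(N)\to G$. The lift is onto, since $\Delta$ is central
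and generated by commutators. Let $M\to N$ be the corresponding cover, and let
$\pi\colon G\to V=\Lambda/q\Lambda$ be the projection.

We next show:
\begin{itemize}
\item[$(*)$] If $\pi(g)\neq0$, then a single cyclic subgroup of $V$ contains
$\pi(h)$ for all $h$ with $[g,h]^{p^2}=1$.
\end{itemize}
The element $g$ lies over $p^iv$ for some $i\le k-1$ and $v\notin p\Lambda$.
Let $h$ lie over $w$. Then $v\wedge p^{i+2}w\in I+Q\W$, so
$p^{i+2}w\in\Z v+Q\Lambda$ by \eqref{dec}. Since $v\notin p\Lambda$, we can
divide by $p^{i+2}$ to get $w\in\Z v+p^{2k-1-i}\Lambda\subset\Z v+q\Lambda$.
This proves $(*)$.

Now we check the hypotheses of Lemma~\ref{crit}.

(a) If $G$ has a non-cyclic subgroup that embeds in $SO(3)$, then $p=2$ and
the subgroup is dihedral, hence generated by involutions. An involution lies
over $(Q/2)\Lambda\subset q\Lambda$, so it belongs to $\ker\pi$.

(b) Let $P\le G$ embed in $SO(4)$, and let $g,h\in P$. On each irreducible
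constituent of the $P$--module $\C^4$, the central element $[g,h]$ acts as a
scalar with determinant one. The order of this scalar is at most four and is a
power of $p$. Thus $[g,h]^{p^2}=1$, and $\pi(P)$ is cyclic by $(*)$.

(c) If $hgh^{-1}=g^{\pm1}$, then $[g,h]^2=[g,h^2]=1$. As $G$ is a $p$--group,
$[g,h]^{p^2}=1$, and $(*)$ applies again.

Finally, choose $f_1,f_2,f_3\in\Lambda^*$ with $\omega(f_1,f_2,f_3)$ prime to
$p$, and let $\chi_1,\chi_2,\chi_3\in H^1(V;\Z/q)$ be their reductions. For a
cyclic subgroup $C\le V$, the group $H^1(C;\Z/q)$ is generated by one class
$\chi$, and $2\chi^2=0$. So $2\chi_1\chi_2\chi_3$ restricts to zero on $C$. If
$j$ copies of $M$ bound, then Lemma~\ref{crit} gives
\[
0=\langle2\chi_1\chi_2\chi_3,\,j[N]\rangle=2j\,\omega(f_1,f_2,f_3)
\quad\text{in }\Z/q .
\]
Hence $q$ divides $2j$.
\end{proof}

Samperton and Segovia \cite{SS} record as an open question whether the
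geometric equivariant unitary cobordism groups $\Omega^{U,G}_*$ can be
non-zero in an odd degree. As they note, S.~Kriz had found such classes in the
homotopical theory. Part (ii) below answers the question.

\begin{corollary}
{\rm(i)} For every prime power $p^e$, there is a finite $p$--group $G$ such
that the image of $\Omega_3(G)\to\hat\Omega_3(G)$ contains an element of order
$p^e$. In particular, $\hat\Omega_3(G)$ need not be isomorphic to
$\F(G)/2\A(G)$.

{\rm(ii)} For every prime $p$, there is a finite $p$--group $G$ with
$\Omega_3^{U,G}\neq0$.
\end{corollary}

\begin{proof}
(i) Take $q=p^{e+1}$ in Theorem~\ref{free}. The group $\Omega_3(G)=H_3(G)$ is
finite, so the class of $M$ in $\hat\Omega_3(G)$ has finite order. This order
is divisible by $p^e$, and a suitable multiple of the class has order exactly
$p^e$. On the other hand, $\F/2\A$ is killed by $2$.

(ii) Take $q=p^2$. A parallelization of $M/G$ gives $M$ an invariant stable
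complex structure. An equivariant unitary nullcobordism of $M$ would be an
oriented one, contrary to Theorem~\ref{free}.
\end{proof}

\end{document}
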